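\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\hr}{\hat{r}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}

\title[Sharp estimates on conifold connect sums]{Sharp estimates on conifold connect sums: all neck weights and all neck sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

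\begin{document}

\begin{abstract}
We study the best constants in the weighted Sobolev estimates for the Laplacian on Pacini's parametric connect sums of conifolds. For arbitrary weights we compute their limit as the necks shrink, and so obtain a necessary and sufficient condition for a uniform estimate. We then determine their exact order of growth for every weight on the necks, including the exceptional ones, for every codimension and for arbitrary ratios between the neck sizes. For compact connect sums this needs no hypothesis. For non-compact ones it needs a condition on the weights of the remaining ends, and we show that without such a condition the order is not determined by the conifolds being glued. We also find the exact order of the Poincar\'e and Gagliardo--Nirenberg--Sobolev constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The outcome of a gluing construction usually depends on the norm of the inverse of a linear operator, on a manifold which is about to become singular. Pacini \cite{pacini} formulated this problem abstractly for isolated conical singularities. He starts from a manifold $L$ with conical singularities and a manifold $\hat L$ with matching asymptotically conical ends, both of dimension $m\geq3$. Each component of $\hat L$ is shrunk by its own parameter and attached to $L$ along conical necks. On the resulting manifolds $L_{\bt}$ he proves that
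\begin{equation}\label{eq:basic}
\|f\|_{W^p_{k,\bb}}\leq C\,\|\Delta f\|_{W^p_{k-2,\bb-2}}
\end{equation}
with $C$ independent of the parameters $\bt$ \cite[Theorem 12.2]{pacini}. There are three hypotheses: the weight $\beta$ on the necks lies in $(2-m,0)$, the weights on the other ends lie in a range which excludes non-constant harmonic functions, and each component of $L$ has an end which excludes constants. If $L_{\bt}$ is compact and $\beta\in(2-m,0)$, he proves \eqref{eq:basic} on a subspace whose codimension is the number of components of $L$ \cite[Theorem 12.3]{pacini}.

Let $C_j(\bt)$ be the best constant in \eqref{eq:basic} which can be achieved on a subspace of codimension $j$. Our aim is to find these numbers. We do so in two steps.

\medskip

\textbf{Step A:} With no assumption on the weights, we show that $C_j(\bt)$ converges in $(0,\infty]$ to the corresponding constant of the disjoint union $L\sqcup\hat L$. This decides exactly when a uniform estimate exists, and gives its asymptotically optimal constant.

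\medskip

\textbf{Step B:} For every $\beta\in\R$ we show that, up to factors independent of both $\bt$ and $j$,
\begin{equation}\label{eq:intro}
C_j(\bt)\asymp 1+\frac{T}{j+1}+\kappa_j(\bt).
\end{equation}
Here $T$ is the largest value of $|\log t_i|$ among the necks for which $\beta$ is an exceptional weight, and $T=0$ if there are none. The numbers $\kappa_0\geq\kappa_1\geq\dots$ form a finite list of explicit products of powers of the $t_i$ and of $|\log t_i|$. They depend only on $m$, $p$, $\beta$, the spectra of the links and the combinatorics of the gluing; see Definition \ref{def:list}. Formula \eqref{eq:intro} holds whenever the ends of $L_{\bt}$ have weights in $(2-m,0)$, so it always holds in the compact case.

\medskip

The main results are Theorems \ref{thm:limit} and \ref{thm:main}. Theorem \ref{thm:poincare} and Corollary \ref{cor:gns} give the analogue of Step B for the Poincar\'e and Gagliardo--Nirenberg--Sobolev inequalities of \cite[Section 13]{pacini}.

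Several parts of this picture have antecedents. For non-exceptional weights, uniform estimates transverse to an approximate kernel are standard; see Kovalev--Singer \cite{ks} and, for Dirac operators on orbifold resolutions, Majewski \cite{majewski}. What Step A adds to them is the value of the limit. It is a geometric counterpart of results on truncated Toeplitz matrices \cite{bgs}, \cite{bottcher}. For exceptional weights, Langlais \cite{langlais} treats general elliptic operators with one real indicial root on manifolds with one stretching parameter. He bounds the inverse by a power of the neck length, transversally to an approximate kernel, and he finds the optimal power and the density of low eigenvalues for the Hodge Laplacian on a cylindrical neck. Step B concerns one operator only, but it gives two-sided bounds on the whole space, approximate kernel included, with any number of independent parameters.

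The comparison of small eigenvalues with a weighted graph goes back to Schoen--Wolpert--Yau \cite{swy} and Burger \cite{burger}. Functions which are almost constant on each component of $L$ play this role in Joyce's desingularizations \cite{joyce}. The rule which generates our list is the ``elder rule'' of persistent homology, whose relevance to small eigenvalues is known for the Witten Laplacian \cite{lnv}. It is also related to the theorem of Grigor'yan--Ishiwata--Saloff-Coste \cite{gis} that the Poincar\'e constant of a manifold with ends is governed by its second largest end. From the technical point of view we borrow logarithmic cut-offs from \cite{pacini}, the idea of summable perturbations from Levinson \cite{levinson}, and truncations from the theory of equations with $L^1$ data \cite{bg}.

The paper has three parts. Part 1 carries out Step A. Part 2 studies two models: harmonic functions on a single component of $\hat L$, and a finite network. Part 3 combines them to carry out Step B.

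We end with a comment on what is not proved. In Step B we do not identify the leading coefficients. We also restrict the weights on the ends of $L_{\bt}$. The upper bound in \eqref{eq:intro} holds for all the end weights allowed in \cite[Theorem 12.2]{pacini}, but one cannot hope for a two-sided formula in that generality. Indeed, Proposition \ref{prop:counter} gives two metrics on the same connect sum, differing only in the interpolation on one neck, for which $C_0(\bt)$ has different orders.

\section{Preliminaries}\label{s:prelim}

We follow the framework of \cite{pacini}. Throughout, $m\geq3$ and $\Delta=d^*d$. Until Section \ref{s:poincare} we assume $1<p<\infty$ and $k\geq2$.

A \emph{conifold} is a Riemannian $m$-manifold $(M,g)$ which, outside a compact set, is a finite disjoint union of \emph{ends}. Each end has a closed connected \emph{link} $(\Sigma,g')$, with cone metric $\tg=dr^2+r^2g'$, and is of one of two types. A \emph{CS end} is identified with $\Sigma\times(0,\epsilon_0)$, and $r^l|\widetilde\nabla^l(g-\tg)|_{\tg}=O(r^\nu)$ for all $l\ge0$. An \emph{AC end} is identified with $\Sigma\times(R_0,\infty)$, and the same quantities are $O(r^{-\nu})$. Here $\nu>0$. We call $r^l\widetilde\nabla^l$ the \emph{scaled derivatives}.

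Let $\bb$ assign a real \emph{weight} $\beta_S$ to each end $S$. Fix smooth positive functions $\rho$, $w$ which equal $r$, $r^{-\beta_S}$ on each $S$. The space $W^p_{k,\bb}$ is defined by the norm
\[
\Big(\sum_{l=0}^k\int_M|w\rho^l\nabla^lf|^p\rho^{-m}\vol_g\Big)^{1/p}.
\]
The notation $\bb-l$ means that $w$ is replaced by $\rho^lw$. The space $C^\infty_c$ is dense in all these spaces.

A number $\gamma$ is \emph{exceptional} for an end if $\gamma(\gamma+m-2)$ is an eigenvalue of $\Delta_\Sigma$, that is, if there is a non-zero harmonic function $r^\gamma\sigma$ on the cone, with $\sigma\in C^\infty(\Sigma)$. Its \emph{multiplicity} is that of the eigenvalue. The exceptional numbers are symmetric under $\gamma\mapsto2-m-\gamma$, and none lies in $(2-m,0)$. We call the weight of an end \emph{admissible} if it is non-exceptional and is negative (for an AC end) or greater than $2-m$ (for a CS end).

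We will use the following facts from \cite{lm} and \cite[Sections 9 and 10]{pacini}.

\begin{theorem}\label{thm:lm}
Let $M$ be a connected conifold with non-exceptional weights. Then $\Delta:W^p_{k,\bb}\to W^p_{k-2,\bb-2}$ is Fredholm. Moreover:
\begin{enumerate}
\item Raising the weight of an AC end past an exceptional number raises the index by its multiplicity.
\item If all weights are admissible, every element of the kernel is constant.
\item If there is an AC end, all AC weights exceed $2-m$ and all CS weights are negative, then $\Delta$ is surjective.
\item If there is no AC end and all weights lie in $(2-m,0)$, the image consists of the functions with integral zero.
\end{enumerate}
\end{theorem}

In particular, $\Delta$ is an isomorphism if there is an AC end and all weights lie in $(2-m,0)$.

\begin{definition}[{\cite[Section 11]{pacini}}]\label{def:sum}
Let $(L,g,\rho,w)$ and $(\hat L,\hat g,\hat\rho,\hat w)$ be weighted conifolds. Mark $I\geq1$ CS ends of $L$ and $I$ AC ends of $\hat L$, with the same links $\Sigma_1,\dots,\Sigma_I$ and all with the same weight $\beta$, the \emph{neck weight}. We call the components of $L$ and $\hat L$ \emph{pieces}, and those of $\hat L$ \emph{bubbles}. Each bubble $Z$ is given a small \emph{size} $t_Z>0$, and $\bt$ denotes the collection of these sizes. Components of $L$ have size $t_Z=1$. We write $t_i$ for the size of the bubble containing the $i$-th marked end.

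Let $\hr$ be the radial coordinate on $\hat L$. The \emph{connect sum} $L_{\bt}$ is obtained by replacing the $i$-th pair of marked ends by the \emph{neck} $\Sigma_i\times[t_iR_0,\epsilon_0]$, using the identification $r=t_i\hr$. Fix $\tau\in(0,1)$. The metric $g_{\bt}$ equals $t_Z^2\hat g$ on each bubble $Z$ and where $r\leq t_i^\tau$. It equals $g$ where $r\geq2t_i^\tau$ and on the rest of $L$. On the regions $t_i^\tau\leq r\leq2t_i^\tau$ we only require that $g_{\bt}-\tg$ and each of its scaled derivatives tend to zero uniformly as $\bt\to0$. The weighted spaces on $L_{\bt}$ are defined by the functions $(\rho_{\bt},w_{\bt})$ which equal $(t_Z\hat\rho,t_Z^{-\beta}\hat w)$ on the bubbles, $(r,r^{-\beta})$ on the necks and $(\rho,w)$ on $L$.
\end{definition}

We assume that $L_{\bt}$ is connected. In this case the compatibility conditions of \cite{pacini} do force all marked weights to agree. The ends of $L_{\bt}$ are the unmarked ends of the pieces. A piece is \emph{grounded} if it has an unmarked AC end of negative weight or an unmarked CS end of positive weight. On such an end, non-zero constants have infinite norm.

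\begin{definition}\label{def:Cj}
For a weighted conifold $M$ and an integer $j\geq0$, let $C_j(M)\in(0,\infty]$ be the infimum of the constants $C$ such that \eqref{eq:basic} holds on some closed subspace of $W^p_{k,\bb}$ of codimension at most $j$. We set $C_j(\bt):=C_j(L_{\bt})$.
\end{definition}

Thus $C_0$ is the best constant in \eqref{eq:basic}. If $\Ker\Delta=\R$ then $C_0=\infty$, and $C_1$ is within a factor $2$ of the best constant modulo $\R$. If $\|f\|\geq c\|\Delta f\|$ on a subspace of dimension $j+1$, then $C_j\geq c$.

We also recall a consequence of Auerbach's lemma. If $E$ is a closed subspace of codimension at most $j$ in a Banach space, there is a projection onto $E$ of norm at most $j+2$, and there are functionals $\ell_1,\dots,\ell_j$ of norm at most $1$ with $\operatorname{dist}(f,E)\leq\sum_e|\ell_e(f)|$ for all $f$.

\medskip

\textbf{Conventions}: The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities which hold for all sufficiently small $\bt$, up to constants. The constants and the smallness threshold may depend on $p$, $k$ and the data of Definition \ref{def:sum}, but not on $\bt$ or $j$. No relation between the sizes $t_Z$ is assumed.

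We write $W^p_{k,\gamma}$, $L^p_\gamma$ and $\|\cdot\|_{k,\gamma}$ for the spaces and norms with weight $\gamma$ on the necks or marked ends, and the given weights on the unmarked ends. We set $P:=\rho_{\bt}^2\Delta$, so that $\|Pf\|_{k-2,\beta}\asymp\|\Delta f\|_{W^p_{k-2,\bb-2}}$. On balls of radius a small multiple of $\rho_{\bt}$, the rescaled metrics have uniformly bounded geometry and $w_{\bt}$ is comparable to a constant. Hence $P$ is uniformly bounded, and summing interior elliptic estimates gives
\begin{equation}\label{eq:local}
\|f\|_{k,\beta}\lesssim\|Pf\|_{k-2,\beta}+\|f\|_{0,\beta}.
\end{equation}

\part{Uniform estimates}

In this part all weights are arbitrary. We determine when the constants $C_j(\bt)$ stay bounded, and what they converge to.

\section{The limit of the best constants}\label{s:limit}

We begin with the obstruction created by exceptional weights. Set
\[
T:=\max\{|\log t_i|:\beta\text{ is exceptional for }\Sigma_i\},
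\]
with $T:=0$ if there is no such neck.

\begin{lemma}\label{l:exceptional}
If a conifold $M$ has an end with exceptional weight, then $C_j(M)=\infty$ for all $j$. On any connect sum, $C_j(\bt)\gtrsim1+T/(j+1)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the weight in question and let $r^\gamma\sigma$ be harmonic on the cone. Fix $0\neq\psi\in C^\infty_c(0,1)$. For $\lambda\geq1$ and $z\in\R$ consider
\begin{equation}\label{eq:bump}
f=\psi\Big(\frac{\log r-z}{\lambda}\Big)r^\gamma\sigma.
\end{equation}
Suppose that, on the support of $f$, the metric differs from $\tg$ by a small amount $\delta$, together with $k$ scaled derivatives. Then $\|f\|\gtrsim\lambda^{1/p}$ and $\|\Delta f\|\lesssim(\lambda^{-1}+\delta)\lambda^{1/p}$. If there are $j+1$ such functions with disjoint supports, their span shows that $C_j\gtrsim(\lambda^{-1}+\delta)^{-1}$. On an end we can let $\lambda\to\infty$ and $\delta\to0$, which proves the first claim.

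On $L_{\bt}$ we have $C_j\gtrsim1$ because $\Delta$ is uniformly bounded. So we may assume that $\lambda:=\tau T/(4j+4)\geq1$. On the neck which defines $T$ we place the supports in the region $t_i^{\tau/2}\leq r\leq t_i^{\tau/4}$. There $\delta\lesssim t_i^{\nu\tau/4}\lesssim\lambda^{-1}$, so $C_j\gtrsim\lambda$.
\end{proof}

\begin{theorem}\label{thm:limit}
For all weights and all $j\geq0$,
\[
\lim_{\bt\to0}C_j(\bt)=C_j(L\sqcup\hat L).
\]
In particular $C_0(\bt)\to\max\{C_0(L),C_0(\hat L)\}$. The limit of $C_j(\bt)$ is finite if and only if no weight of $L$ or $\hat L$ is exceptional and $j\geq\dim\Ker\Delta_g+\dim\Ker\Delta_{\hat g}$.
\end{theorem}

\begin{proof}
Put $M:=L\sqcup\hat L$. Choose smooth functions $\eta,\hat\eta:\R\to[0,1]$ with $\eta^p+\hat\eta^p=1$, such that $\eta=1$ on $(-\infty,\tau/4]$ and $\eta=0$ on $[\tau/2,\infty)$. Evaluate them at $\log r/\log t_i$ on the $i$-th neck, and extend them by constants to $L_{\bt}$. Their scaled derivatives of positive order tend to zero with $\bt$.

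Given $f$ on $L_{\bt}$, let $\Phi f$ be the function on $M$ which equals $\eta f$ on $L$ and $t_Z^{-\beta}\hat\eta f$ on each bubble $Z$. On the support of $\eta$ we have $g_{\bt}=g$. On the support of $\hat\eta$ the metrics $t_Z^{-2}g_{\bt}$ and $\hat g$ agree, except in the regions $t_i^\tau\leq r\leq t_i^{\tau/4}$, where both converge to the cone metric. The Leibniz rule and the identity $\eta^p+\hat\eta^p=1$ give, uniformly in $f$,
\[
\|\Phi f\|=(1+o(1))\|f\|,\qquad\|\Delta\Phi f\|\leq\|\Delta f\|+o(1)\|f\|.
\]
Hence, if \eqref{eq:basic} holds with constant $C$ on a subspace $E$ over $M$, it holds with constant $C+o(1)$ on $\Phi^{-1}(E)$. This proves that $\limsup C_j(\bt)\leq C_j(M)$.

Conversely, suppose that $C_j(\bt_n)<C$ along a sequence $\bt_n\to0$. Choose corresponding subspaces $E_n$, and functionals $\ell_{n,1},\dots,\ell_{n,j}$ as in Auerbach's lemma. If $B$ is a uniform bound for $\|\Delta\|$, then every $u$ on $L_{\bt_n}$ satisfies
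\begin{equation}\label{eq:auerbach}
\|u\|\leq C\|\Delta u\|+(1+CB)\sum_e|\ell_{n,e}(u)|.
\end{equation}
For $f\in C^\infty_c(M)$ and $n$ large, let $\Psi_nf$ be the function on $L_{\bt_n}$ obtained by transplanting $f$ from $L$ and $t_Z^\beta f$ from each bubble $Z$. The supports are disjoint, and $\|\Psi_nf\|=\|f\|$, $\|\Delta\Psi_nf\|=\|\Delta f\|$. By separability we may pass to a subsequence along which $\ell_{n,e}(\Psi_nf)$ converges for all $e$ and all such $f$. The limits extend to bounded functionals $\ell_e$ on $W^p_{k,\bb}(M)$. By \eqref{eq:auerbach} and density, \eqref{eq:basic} holds with constant $C$ on their common kernel. Thus $C_j(M)\leq\liminf C_j(\bt)$.

The last statement follows from Lemma \ref{l:exceptional} and the Fredholm property.
\end{proof}

For each ungrounded component $Z$ of $L$, let $x_Z(f)$ be the mean of $f$ over a fixed ball in $Z$ which is disjoint from the ends. For grounded components set $x_Z(f):=0$. We record a variant of Pacini's estimates for later use.

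\begin{corollary}\label{cor:uniform}
Assume that all unmarked weights are admissible, and let $\beta_0\in(2-m,0)$. If $x_Z(f)=0$ for every component $Z$ of $L$, then $\|f\|_{2,\beta_0}\lesssim\|Pf\|_{0,\beta_0}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:lm}, the kernel on $L\sqcup\hat L$ is spanned by the constants on the ungrounded components of $L$. So \eqref{eq:basic} holds on the common kernel $E$ of the $x_Z$. Our $f$ lies in $\Phi^{-1}(E)$, and the first half of the preceding proof applies.
\end{proof}

\part{Local and discrete models}

When the uniform estimate fails, we must find the functions responsible and measure them without any loss in the exponents. This part provides the two tools which we need.

\section{Harmonic functions on a bubble}\label{s:bubble}

Fix a bubble $Z$, of size $t$, whose unmarked weights lie in $(2-m,0)$. Assume $\beta>2-m$. Choose $\beta_0$, and $\beta_1$ non-exceptional for the marked ends, with
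\[
2-m<\beta_0<\min\{\beta,0\},\qquad\beta_1>\max\{\beta,0\}.
\]
Let $\hr^{\gamma_\alpha}\sigma_\alpha$, for $\alpha\in\mathcal A_Z$, be a basis of the homogeneous harmonic functions with degrees in $[0,\beta_1)$ on the disjoint union of the marked cones of $Z$. We take each of them to be supported on one cone. Those of degree $0$ are the indicator functions of the cones, and we index them by the necks $i$ of $Z$.

Put $\hat P:=\hat\rho^2\Delta_{\hat g}$. By Theorem \ref{thm:lm}, $\hat P:W^p_{2,\gamma}\to L^p_\gamma$ is an isomorphism for $\gamma=\beta_0$. For $\gamma=\beta_1$ it is surjective, with kernel of dimension $|\mathcal A_Z|$.

Cut off $\hr^{\gamma_\alpha}\sigma_\alpha$ so that it is defined on $Z$. Its image under $\hat P$ is $O(\hr^{\gamma_\alpha-\nu})$. By surjectivity we can add a correction in $W^p_{2,\gamma_\alpha-\delta}$, for a small $\delta>0$, to obtain a harmonic function $\hat u_\alpha$.

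Given $R$, let $A_n$, for $n\geq1$, be the part of the marked ends where $2^{n-1}R\leq\hr\leq2^nR$. Let $A_0$ be the rest of $Z$. Write $|u|_{n,k}$ for the $W^p_{k,0}$ norm over $A_n$. Then $\|u\|_{k,\gamma}$ is equivalent to the $\ell^p$ norm of the sequence $2^{-n\gamma}|u|_{n,k}$. We fix $R$ so large that the family $u_\alpha=\hat u_\alpha$ satisfies
\begin{equation}\label{eq:frame}
\Big|\sum_\alpha c_\alpha u_\alpha\Big|_{n,0}\asymp\Big|\sum_\alpha c_\alpha u_\alpha\Big|_{n,2}\asymp\sum_\alpha|c_\alpha|2^{n\gamma_\alpha},
\end{equation}
uniformly in $n\geq0$ and in the coefficients. This is possible because the leading terms satisfy \eqref{eq:frame} by scaling and linear independence, while the corrections are smaller by a factor $O(\hr^{-\delta})$. For the lower bound when $n=0$, use the region $R/2\leq\hr\leq R$.

We now bring in the glued metric. For a small $\epsilon>0$, let $\hat g_t$ be the metric on $Z$ which equals $t^{-2}g_{\bt}$ up to $r=4\epsilon$, equals $\hat g$ beyond $r=8\epsilon$, and is interpolated by a fixed cut-off function of $r/\epsilon$. Put $\hat P_t:=\hat\rho^2\Delta_{\hat g_t}$. It coincides with $P$ up to $r=4\epsilon$. Let $\omega_n$ be the scaled $C^1$ norm of $\hat g_t-\hat g$ on $A_n$. This difference vanishes for $r\leq t^\tau$. It is $o(1)$ on the at most three annuli which meet $t^\tau\leq r\leq2t^\tau$, and it is $O(r^\nu+\hr^{-\nu})$ for $2t^\tau\leq r\leq8\epsilon$. Therefore
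\begin{equation}\label{eq:summable}
|(\hat P-\hat P_t)u|_{n,0}\leq C\omega_n|u|_{n,2},\qquad\omega:=\sum_n\omega_n\leq C\epsilon^\nu+o(1),
\end{equation}
with $C$ independent of $\epsilon$. We can thus make $\omega$ as small as we wish, by fixing $\epsilon$ small and then taking $\bt$ small.

Let $P'$ be either $\hat P$ or $\hat P_t$. For small $\omega$, it has a uniformly bounded inverse $G$ at weight $\beta_0$. At weight $\beta_1$ it has a uniformly bounded right inverse $S$, and a kernel of dimension $|\mathcal A_Z|$.

\begin{lemma}\label{l:green}
Suppose that the functions $u_\alpha\in\Ker P'$, $\alpha\in\mathcal A_Z$, satisfy \eqref{eq:frame}. Then there are linear functionals $c_\alpha$ on $L^p_{\beta_0}$ with the following property. Fix $\gamma\in(\beta_0,\beta_1)$ and set
\[
G^\gamma h:=Gh-\sum_{\gamma_\alpha<\gamma}c_\alpha(h)u_\alpha.
\]
There is $\delta>0$ such that, if $h$ is supported in $A_n$, then $|c_\alpha(h)|\lesssim2^{-n\gamma_\alpha}|h|_{n,0}$ and, for all $l\geq0$,
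\begin{equation}\label{eq:green}
\Big|G^\gamma h-\mathbf 1_{l\leq n}\sum_{\gamma_\alpha=\gamma}c_\alpha(h)u_\alpha\Big|_{l,2}\lesssim2^{(l-n)\gamma-\delta|l-n|}\,|h|_{n,0}.
\end{equation}
In particular $|G^\gamma h|_{l,2}\lesssim2^{(l-n)\gamma}|h|_{n,0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame} the $u_\alpha$ form a basis of the kernel at weight $\beta_1$. We can therefore define the $c_\alpha$ by $Gh-Sh=\sum c_\alpha(h)u_\alpha$. For $h$ supported in $A_n$,
\[
|Gh|_{l,2}\lesssim2^{(l-n)\beta_0}|h|_{n,0},\qquad|Sh|_{l,2}\lesssim2^{(l-n)\beta_1}|h|_{n,0}.
\]
Taking $l=n$ and using \eqref{eq:frame}, we obtain the bound on $c_\alpha(h)$. Hence $|c_\alpha(h)u_\alpha|_{l,2}\lesssim2^{(l-n)\gamma_\alpha}|h|_{n,0}$. For $l>n$, each term in the definition of $G^\gamma h$ has an exponent smaller than $\gamma$. For $l\leq n$, the function in \eqref{eq:green} equals $Sh+\sum_{\gamma_\alpha>\gamma}c_\alpha(h)u_\alpha$, and each term has an exponent greater than $\gamma$.
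\end{proof}

For any piece $Z$, let $V(Z)\subset\{0,1,\dots,I\}$ consist of the necks of $Z$, together with $0$ if $Z$ is grounded. Given numbers $y_i$ attached to the necks, we set $y_0:=0$, and we denote by $\osc_Z(y)$ the difference between the maximum and the minimum of $y$ on $V(Z)$.

\begin{prop}\label{prop:frame}
If $\epsilon$ is small enough, there are functions $U_\alpha\in\Ker\hat P_t$ which satisfy \eqref{eq:frame} uniformly in $\bt$. Those of degree $0$ satisfy, on the part $\hr\geq R$ of each marked end $i'$,
\begin{equation}\label{eq:decay}
\Big|\sum_iy_iU_i-y_{i'}\Big|\lesssim\osc_Z(y)\,\hr^{2-m}.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{l:green} to $\hat P$ and the $\hat u_\alpha$, with $\gamma=\gamma_\alpha$. By \eqref{eq:summable}, the operator $G^\gamma(\hat P-\hat P_t)$ has norm $O(\omega)$ with respect to the norm $\sup_l2^{-l\gamma}|u|_{l,2}$. So for small $\omega$ we can solve
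\[
U_\alpha=\hat u_\alpha+G^\gamma(\hat P-\hat P_t)U_\alpha.
\]
Applying $\hat P$ shows that $\hat P_tU_\alpha=0$. Since $|U_\alpha-\hat u_\alpha|_{l,2}\leq C\omega2^{l\gamma_\alpha}$, property \eqref{eq:frame} persists.

For degree $0$ we have $G^0=G$, so $U_i-\hat u_i\in W^p_{2,\beta_0}$. By interior estimates, $U_i-\delta_{ii'}$ tends to zero along the end $i'$ and is uniformly bounded on $\hr=R$. To improve the decay we use a barrier. By \eqref{eq:summable}, the scaled $C^1$ norm of $\hat g_t-\tg$ has a continuous majorant $e(\hr)$ with $\int_R^\infty e(s)\,ds/s\lesssim1$. A radial function $\phi$ satisfies
\[
\Delta_{\hat g_t}\phi=-|d\hr|^2\Big(\phi''+\frac{m-1+O(e)}{\hr}\,\phi'\Big).
\]
Define $\phi$ by $\phi(\infty)=0$ and $\phi'=-\hr^{1-m}\exp\big(K\int_R^{\hr}e(s)\,ds/s\big)$. For a large fixed $K$ it is superharmonic, and $\phi\asymp\hr^{2-m}$. The maximum principle gives $|U_i-\delta_{ii'}|\lesssim\hr^{2-m}$.

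If $Z$ is grounded then $|y_i|\leq\osc_Z(y)$, and \eqref{eq:decay} follows. Otherwise all its unmarked ends are CS with negative weights. Then $1-\sum U_i$ lies in $W^p_{2,\beta_0}\cap\Ker\hat P_t=\{0\}$. We can therefore subtract $y_{i'}$ from all the $y_i$, and \eqref{eq:decay} follows again.
\end{proof}

From now on $\epsilon$ is fixed, and is the same for all bubbles. The symbols $G$, $G^\gamma$, $c_\alpha$ will refer to Lemma \ref{l:green} applied to $\hat P_t$ and the $U_\alpha$.

\section{Finite networks}\label{s:network}

A \emph{network} consists of vertices $0,1,\dots,I$, masses $N_1\geq\dots\geq N_I>0$, and finitely many sets $V$ of vertices, the \emph{bonds}, each with a conductance $c(V)>0$. For $i\neq i'$, let $c(i,i')$ be the largest $c$ such that $i$ and $i'$ are joined by a chain of overlapping bonds of conductance at least $c$. It is $0$ if there is no chain. For $i\ge1$ set $c_i:=\max_{i'<i}c(i,i')$. As before, vectors $y\in\R^I$ are extended by $y_0=0$.

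\begin{lemma}\label{l:network}
There are linear coordinates $z_1,\dots,z_I$ on $\R^I$ such that
\[
\sum_iN_i|y_i|\asymp\sum_iN_i|z_i|,\qquad\sum_Vc(V)\osc_V(y)\asymp\sum_ic_i|z_i|.
\]
The constants depend only on the numbers of vertices and bonds.
\end{lemma}

\begin{proof}
Choose $\pi(i)<i$ with $c(i,\pi(i))=c_i$, and set $z_i:=y_i-y_{\pi(i)}$. Then $y_i=z_i+z_{\pi(i)}+z_{\pi(\pi(i))}+\dots$, where the sum stops before the vertex $0$. Both changes of coordinates are triangular with entries $0,\pm1$, and the masses decrease. This proves the first equivalence.

Summing along a chain from $i$ to $\pi(i)$ gives $c_i|z_i|\leq\sum_Vc(V)\osc_V(y)$. For the converse put $B:=\max c_i|z_i|$. We claim that $c(i,i')|y_i-y_{i'}|\leq(i+i')B$ for $i\neq i'$. Say $i'<i$. Then $c(i,i')\leq c_i$, so
\[
c(i,i')|y_i-y_{i'}|\leq B+c(i,i')|y_{\pi(i)}-y_{i'}|.
\]
Either $\pi(i)=i'$, or concatenating chains gives $c(\pi(i),i')\geq c(i,i')$. The claim follows by induction on $i+i'$. Finally, $c(V)\leq c(i,i')$ whenever $i,i'\in V$.
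\end{proof}

\part{Sharp estimates on connect sums}

We now show that the functions of Section \ref{s:bubble} account for all the degeneration of the Laplacian beyond that of Lemma \ref{l:exceptional}. Their interaction is described by a network whose vertices are the necks and whose bonds are the pieces.

\section{The order of the best constants}\label{s:main}

\begin{definition}\label{def:list}
Number the necks so that $t_1\leq\dots\leq t_I$. Let $s_i$ be the largest $s$ such that $i$ is joined to some $i'\in\{0,\dots,i-1\}$ by a chain of overlapping sets $V(Z)$ with $t_Z\geq s$. In words, one can travel from the $i$-th neck to an earlier neck, or into a grounded piece, meeting only pieces of size at least $s_i$. Such a chain exists unless $i=1$ and no piece is grounded. In that case we set $s_1:=0$, and negative powers of $s_1$ are $\infty$.

Put $b:=\max\{\beta,2-m-\beta\}$ and
\[
N_i:=\begin{cases}
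1&\text{if }2-m<\beta<0,\\
|\log t_i|^{1/p}&\text{if }\beta=0,\\
|\log t_i|^{1-1/p}&\text{if }\beta=2-m,\\
t_i^{-b}&\text{otherwise.}
\end{cases}
\]
Form a list to which each neck $i$ contributes
\begin{itemize}
\item the number $N_is_i^{2-m}$;
\item the number $t_i^{\gamma-b}$ for each $\gamma$ with $0<\gamma<b$ which is exceptional for $\Sigma_i$, repeated according to its multiplicity.
\end{itemize}
Let $\kappa_0\geq\dots\geq\kappa_{j_0-1}$ be its entries, and set $\kappa_j:=0$ for $j\geq j_0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\beta\in\R$ be arbitrary. Assume that the weights of the unmarked ends, if there are any, lie in $(2-m,0)$. Then, uniformly in $j\geq0$ and in small $\bt$,
\[
C_j(\bt)\asymp1+\frac{T}{j+1}+\kappa_j(\bt).
\]
If $\beta>2-m$, the same holds when the unmarked weights of $L$ are only assumed to be admissible, those of $\hat L$ remaining in $(2-m,0)$.
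\end{theorem}

We will deduce the case $\beta\leq2-m$ by duality. In the next three lemmas we thus assume that $\beta>2-m$, that the unmarked weights of $L$ are admissible, and that those of $\hat L$ lie in $(2-m,0)$.

Let $\mathcal V$ be the space of vectors $\xi=(\xi_\alpha)$, where $\alpha$ runs over the indices of all the bubbles which satisfy $\gamma_\alpha=0$ or $0<\gamma_\alpha<\beta$. Its dimension is $j_0$. We write $y\in\R^I\subset\mathcal V$ for the part of $\xi$ of degree $0$, and $t_\alpha$ for the size of the bubble of $\alpha$. Define
\begin{align*}
\sN(\xi)&:=\sum_iN_i|y_i|+\sum_{\gamma_\alpha>0}t_\alpha^{\gamma_\alpha-\beta}|\xi_\alpha|,\\
\sQ(\xi)&:=\sum_{\text{pieces }Z}t_Z^{m-2}\osc_Z(y)+\sum_{\gamma_\alpha>0}|\xi_\alpha|.
\end{align*}

Let $\mathcal B\subset L_{\bt}$ be the union of the bubbles and of the parts $r\leq\epsilon$ of the necks. Let $\chi$ be a fixed cut-off function which equals $1$ on $\mathcal B$, and vanishes for $r\geq2\epsilon$ and on the rest of $L$. Let $\bar y$ be the locally constant function on $L$ which is $0$ on grounded components, and equals $y_i$ on any other component, $i$ being its first neck. We set
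\[
F\xi:=\chi\sum_\alpha\xi_\alpha t_\alpha^{\gamma_\alpha}U_\alpha+(1-\chi)\bar y,
\]
where each $\chi U_\alpha$ is extended by zero away from its own bubble and necks.

\begin{lemma}\label{l:F}
We have $\|F\xi\|_{0,\beta}\asymp\sN(\xi)$ and $\|PF\xi\|_{k-2,\beta}\lesssim\sQ(\xi)$. The $L^p_\beta$ norm of $F\xi$ outside $\mathcal B$ is $\lesssim|\xi|$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:frame} and the fact that constants have finite norm on the unmarked ends of ungrounded components. By \eqref{eq:frame} again, the $p$-th power of the norm over the part of $\mathcal B$ belonging to a bubble of size $t$ is comparable to
\[
\sum_{n\geq0:\ 2^nRt\leq\epsilon}\ \sum_\alpha|\xi_\alpha|^p(2^nt)^{(\gamma_\alpha-\beta)p}.
\]
The sum over $n$ is comparable to $N_i^p$ if $\gamma_\alpha=0$, and to $t^{(\gamma_\alpha-\beta)p}$ otherwise. Since $|\xi|\lesssim\sN(\xi)$, this proves the first claim.

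The function $PF\xi$ is supported in the regions $\epsilon\leq r\leq2\epsilon$. Let the $i$-th neck join the bubble $Z$ to the component $Z'$ of $L$. On this neck $F\xi=\bar y+\chi u$, where
\[
u=\Big(\sum_{i'}y_{i'}U_{i'}-y_i\Big)+(y_i-\bar y)+\sum_{\gamma_\alpha>0}\xi_\alpha t_Z^{\gamma_\alpha}U_\alpha
\]
and the sums run over the indices of $Z$. On $\epsilon/2\leq r\leq4\epsilon$, by \eqref{eq:decay} and \eqref{eq:frame}, the three terms have $L^p$ norms bounded by multiples of $t_Z^{m-2}\osc_Z(y)$, $\osc_{Z'}(y)$ and $\sum_{\gamma_\alpha>0}|\xi_\alpha|$ respectively. As $u$ is harmonic there, interior estimates complete the proof.
\end{proof}

Given $f$, define $y(f)\in\R^I$ by $y_i(f):=x_Z(f)$, where $Z$ is the component of $L$ at the $i$-th neck. The next lemma is the main global estimate. It expresses the fact that the current through a bubble cannot exceed the total source, whatever the sizes of the other bubbles.

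\begin{lemma}\label{l:flux}
Let $f\in W^p_{2,\beta}(L_{\bt})$, and put $H:=\|Pf\|_{0,\beta}$, $f_1:=f-Fy(f)$. Then
\[
\sQ(y(f))+\|Pf_1\|_{0,\beta}+\|f_1\|_{2,\beta_0}\lesssim H.
\]
\end{lemma}

\begin{proof}
Write $y=y(f)$. All the means $x_Z(f_1)$ vanish, and $\|\cdot\|_{0,\beta_0}\lesssim\|\cdot\|_{0,\beta}$ on $L_{\bt}$. By Corollary \ref{cor:uniform} and Lemma \ref{l:F},
\begin{equation}\label{eq:f1}
\|f_1\|_{2,\beta_0}\lesssim\|Pf_1\|_{0,\beta}\lesssim H+\sQ(y).
\end{equation}
It thus suffices to prove that $\sQ(y)\lesssim H$. By density we may assume that $f\in C^\infty_c$.

We first arrange an $L^1$ bound for $\Delta f$. Consider an unmarked AC end with weight in $(2-m,0)$. Choose fixed cut-off functions $\zeta,\zeta'$ on its piece which are supported in this end, equal $1$ near infinity, and satisfy $\zeta'\zeta=\zeta$. Give the other ends of the piece weights in $(2-m,0)$, and solve $\Delta u=\zeta\Delta f$ on it by Theorem \ref{thm:lm}. The estimate for $u$ is invariant under scaling, so $\|\zeta'u\|_{2,\beta}\lesssim H$. Near infinity $u$ is harmonic and tends to zero.

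Subtract all the functions $\zeta'u$ from $f$. This does not change $y$, and it increases $H$ by at most a bounded factor. The new $f$ is smooth and tends to zero along every end of $L_{\bt}$. On each of the ends just treated, $\Delta f$ vanishes outside a fixed compact subset of the piece. By H\"older's inequality,
\begin{equation}\label{eq:L1}
\int|\Delta f|\vol\lesssim H\Big(\int_{\operatorname{supp}\Delta f}\big(\rho_{\bt}^{m-2}/w_{\bt}\big)^{p'}\rho_{\bt}^{-m}\vol\Big)^{1/p'}\lesssim H,
\end{equation}
where $p'=p/(p-1)$. Indeed, the last integral is bounded on the necks and bubbles because $\beta>2-m$. It converges on CS ends because their weights exceed $2-m$, and on the untreated AC ends because their weights are less than $2-m$.

The components of $L$ contribute nothing to $\sQ(y)$. Let $Z$ be the bubble which contributes most, let $t$ be its size and put $D:=\osc_Z(y)$. Then $\sQ(y)\lesssim t^{m-2}D$, and we may assume $D>0$. Choose $i,i'\in V(Z)$ with $y_i-y_{i'}=D$. After possibly replacing $f$ by $-f$ and exchanging $i,i'$, we have $y_i\geq D/2$. Set
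\[
\theta(s):=\min\{(s-y_i+D/3)_+,\,D/3\},\qquad\phi:=\theta\circ f.
\]
Then $\theta(y_i)=D/3$ and $\theta(y_{i'})=0$. Since $\theta$ vanishes on $(-\infty,D/6]$, the Lipschitz function $\phi$ has compact support. By \eqref{eq:L1},
\begin{equation}\label{eq:energy}
\int|d\phi|^2\vol=\int\langle d\phi,df\rangle\vol=\int\phi\,\Delta f\vol\lesssim DH.
\end{equation}

For a neck $l$ of $Z$, let $\phi_l$ be the mean of $\phi$ over the region $2\epsilon\leq r\leq4\epsilon$, with respect to the cone metric. Put $\phi_0:=0$. On this region $f-y_l=f_1$. As $\theta$ is $1$-Lipschitz, \eqref{eq:f1} gives
\[
|\phi_l-\theta(y_l)|\lesssim H+t^{m-2}D\qquad(l\in V(Z)).
\]
Let $\mathcal E$ be the Dirichlet energy of $\phi$, with respect to $\hat g$, on $Z$ truncated at $r=4\epsilon$ along its marked ends. By scaling and \eqref{eq:energy}, $\mathcal E\lesssim t^{2-m}DH$. Since $\int^\infty s^{1-m}ds<\infty$, the Cauchy--Schwarz inequality shows that the means of $\phi$ over any two cross-sections of one AC end of this truncated manifold differ by $O(\mathcal E^{1/2})$. The same bound compares the innermost cross-sections of different ends, by the Poincar\'e and trace inequalities on a fixed compact connected subset of $Z$. If $0\in V(Z)$ then $Z$ has an unmarked AC end, along which the means eventually vanish. In all cases $|\phi_i-\phi_{i'}|\lesssim\mathcal E^{1/2}$. Therefore
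\[
D\lesssim H+t^{m-2}D+(t^{2-m}DH)^{1/2}.
\]
For small $t$ this gives $t^{m-2}D\lesssim H$, as required.
\end{proof}

Let $\Lambda:=\sum_Z|\mathcal A_Z|$, the sum being over the bubbles.

\begin{lemma}\label{l:J}
There are a bounded linear map $J:W^p_{2,\beta}\to\mathcal V$ and, for each integer $\mu\geq0$, a bounded linear map $K_\mu:W^p_{2,\beta}\to L^p_\beta$ of rank at most $\Lambda\mu$ such that, uniformly in $\mu$,
\[
\sQ(Jf)\lesssim\|Pf\|_{0,\beta},\qquad\|f-FJf-K_\mu f\|_{0,\beta}\lesssim\Big(1+\frac T{\mu+1}\Big)\|Pf\|_{0,\beta}.
\]
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{l:flux}. That lemma shows that $h:=P(\chi f_1)$ satisfies $\|h\|_{0,\beta}\lesssim H$, and that $f_1$ has $L^p_\beta$ norm $\lesssim H$ outside $\mathcal B$.

Fix a bubble $Z$ of size $t$, and regard $\chi f_1$ and $h$ as functions on $Z$. They vanish for $r\geq2\epsilon$, so $\chi f_1=Gh$. Write $h=\sum_{n=0}^{n_Z}h_n$, with $h_n$ supported in $A_n$ and $2^{n_Z}t\asymp1$. The numbers $v_n:=(2^nt)^{-\beta}|h_n|_{n,0}$ satisfy $\|v\|_{\ell^p}\lesssim H$.

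Define $\xi\in\mathcal V$ by $\xi_\alpha:=t^{-\gamma_\alpha}c_\alpha(h)$ if $\gamma_\alpha<\beta$, and $\xi_\alpha:=0$ otherwise. In the first case Lemma \ref{l:green} gives
\[
|\xi_\alpha|\lesssim\sum_{n\leq n_Z}(2^nt)^{\beta-\gamma_\alpha}v_n\lesssim H.
\]
Set $Jf:=y(f)+\xi$. Then $\sQ(Jf)\lesssim H$. The function $f-FJf=f_1-F\xi$ has norm $\lesssim H$ outside $\mathcal B$, and it equals $G^\beta h$ on the part of $\mathcal B$ belonging to $Z$.

By \eqref{eq:green} and Young's convolution inequality, $G^\beta h$ agrees there, up to an error of norm $\lesssim H$, with the function whose restriction to $A_l$ is
\begin{equation}\label{eq:volterra}
\sum_{n\geq l}\ \sum_{\gamma_\alpha=\beta}c_\alpha(h_n)U_\alpha.
\end{equation}
This is zero unless $\beta$ is exceptional for a neck of $Z$, in which case $n_Z\lesssim T$. Divide $\{0,\dots,n_Z\}$ into at most $\mu+1$ intervals of length $\lesssim1+T/(\mu+1)$. Let $K_\mu f$ consist of the terms of \eqref{eq:volterra} for which $n$ lies in a later interval than $l$, extended by zero outside $\mathcal B$. The coefficient of $U_\alpha$ in $K_\mu f$ depends only on the interval containing $l$, and vanishes on the last interval. Summing over the bubbles, we see that $K_\mu$ has rank at most $\Lambda\mu$.

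The remaining terms have $L^p_\beta$ norm on $A_l$ bounded by a multiple of $\sum v_n$, where $n$ runs over the interval containing $l$. By H\"older's inequality their total norm is $\lesssim(1+T/(\mu+1))\|v\|_{\ell^p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If no piece is grounded then constants lie in the kernel, and $C_0=\kappa_0=\infty$. In that situation we only consider $j\geq1$.

Let $a_j$ be the infimum of the constants $C$ such that
\[
\|f-Kf\|_{0,\beta}\leq C\|Pf\|_{0,\beta}\qquad\text{for all }f\in W^p_{2,\beta},
\]
for some bounded $K:W^p_{2,\beta}\to L^p_\beta$ of rank at most $j$. Restricting to $\Ker K$ and using \eqref{eq:local}, we find
\begin{equation}\label{eq:Ca}
C_j\lesssim1+a_j.
\end{equation}

\emph{The case $\beta>2-m$.} Apply Lemma \ref{l:network} to the masses $N_i$ and the bonds $V(Z)$, with conductances $t_Z^{m-2}$. Then $c_i=s_i^{m-2}$. After rescaling and reordering, we obtain coordinates $z_0,\dots,z_{j_0-1}$ on $\mathcal V$ with
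\[
\sN\asymp\sum_e|z_e|,\qquad\sQ\asymp\sum_e|z_e|/\kappa_e.
\]
For $j<j_0$, Lemma \ref{l:F} shows that $F$ maps the span of the first $j+1$ axes injectively to a space on which $\|f\|_{k,\beta}\gtrsim\kappa_j\|Pf\|_{k-2,\beta}$. So $C_j\gtrsim\kappa_j$. Together with Lemma \ref{l:exceptional}, this proves the lower bound.

For $j\leq j_0$, let $\Pi_j$ be the coordinate projection onto the first $j$ axes. Then $\sN(\xi-\Pi_j\xi)\lesssim\kappa_j\sQ(\xi)$. Taking $K=F\Pi_jJ+K_\mu$ and using Lemmas \ref{l:F} and \ref{l:J}, we get
\[
a_{j+\Lambda\mu}\lesssim1+\frac T{\mu+1}+\kappa_j.
\]
For indices up to $j_0$ we use this with $\mu=0$. For larger indices we use it with $j=j_0$ and $\mu$ as large as possible. Since $j_0$ and $\Lambda$ are fixed and the $a_j$ decrease, it follows that
\begin{equation}\label{eq:aupper}
a_j\lesssim1+\frac T{j+1}+\kappa_j\qquad\text{for all }j.
\end{equation}
By \eqref{eq:Ca}, the theorem holds for $\beta>2-m$.

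\emph{The case $\beta\leq2-m$.} Now all unmarked weights lie in $(2-m,0)$, so $P$ has index zero. It is symmetric for the pairing $\int ff'\rho_{\bt}^{-2}\vol$. This pairing identifies the dual of $L^p_\beta$ isometrically with the $L^{p'}$ space whose weight function is $\rho_{\bt}^{m-2}/w_{\bt}$. That function is again of the type in Definition \ref{def:sum}, with every weight $\gamma$ replaced by $2-m-\gamma$. We mark quantities attached to these dual data by a star. Then $\beta^*\geq0$, $T^*=T$ and $\kappa_j^*=\kappa_j$.

We claim that $a_j\asymp a_j^*$. If $L_{\bt}$ has an AC end, then $P$ is invertible and $a_j$ is the distance from $P^{-1}:L^p_\beta\to L^p_\beta$ to the operators of rank at most $j$. On reflexive spaces this distance is preserved by taking adjoints, so $a_j=a_j^*$.

If there is no AC end, $P^{-1}$ is a map from the annihilator of the constants to $L^p_\beta/\R$, and its adjoint is the corresponding map for the dual data. In this case $a_j$ is within a factor $2$ of the distance from $P^{-1}$ to the operators of rank at most $j-1$. Indeed, any $K$ in the definition of $a_j$ fixes the constants, so it descends to the quotients with rank at most $j-1$. Conversely, given $K'$ of rank at most $j-1$, choose a linear section $\iota:L^p_\beta/\R\to L^p_\beta$ of norm at most $2$. Then $K=1-\iota(P^{-1}-K')P$ has rank at most $j$. This proves the claim.

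The upper bound now follows from \eqref{eq:Ca} and from \eqref{eq:aupper} for the dual data. For the lower bound we need a converse to \eqref{eq:Ca}, namely
\begin{equation}\label{eq:aC}
a_j\lesssim(j+2)\,C_j.
\end{equation}
Granting it, for $j<j_0$ we have $\kappa_j\lesssim C_j^*\lesssim1+a_j^*\lesssim1+a_j\lesssim C_j$. Lemma \ref{l:exceptional} then completes the proof.

To prove \eqref{eq:aC} we use a local parametrix. Take balls $B_e$ of radius a small multiple of $\rho_{\bt}$, with bounded overlap, and a partition of unity $\zeta_e$ supported in the balls $\frac14B_e$. Take cut-off functions $\zeta_e'$ which equal $1$ on $\frac12B_e$ and are supported in $\frac34B_e$. All these functions can be chosen with uniformly bounded scaled derivatives. Let $u_e$ solve $Pu_e=\zeta_eh$ on $B_e$ with zero boundary values, and put $\mathcal Sh:=\sum\zeta_e'u_e$. Then $\mathcal S:L^p_\beta\to W^p_{2,\beta}$ is uniformly bounded. So is $1-P\mathcal S:L^p_\beta\to W^p_{k-2,\beta}$, because $u_e$ is harmonic near the support of $d\zeta_e'$. In particular $1-\mathcal SP$ maps $W^p_{2,\beta}$ continuously to $W^p_{k,\beta}$.

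Suppose \eqref{eq:basic} holds with constant $C$ on a closed subspace $E$ of codimension at most $j$. On $E':=(1-\mathcal SP)^{-1}(E)$ we then have $\|f\|_{2,\beta}\lesssim(1+C)\|Pf\|_{0,\beta}$. The subspace $PE'$ is closed, and it has codimension at most $j$ because $P$ has index zero. Let $\Pi$ be a projection onto it of norm at most $j+2$. The map $K:=1-(P|_{E'})^{-1}\Pi P$ vanishes on $E'$, so it has rank at most $j$. It shows that $a_j\lesssim(j+2)(1+C)$. Since $C_j\gtrsim1$, this gives \eqref{eq:aC}.
\end{proof}

\begin{example}\label{e:noncompact}
Suppose that $L_{\bt}$ has an AC end and that its end weights lie in $(2-m,0)$. Then $\Delta$ is invertible. Since $t_i^{\gamma-b}\leq N_i$ for $0<\gamma<b$, for every $\beta\in\R$ we obtain
\[
\|\Delta^{-1}\|\asymp T+\max_iN_is_i^{2-m}.
\]
This is bounded exactly when $\beta\in(2-m,0)$ and every component of $L$ has an AC end. For these end weights, the hypotheses of \cite[Theorem 12.2]{pacini} are therefore necessary.
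\end{example}

\begin{example}\label{e:compact}
Suppose that $L_{\bt}$ is compact, so that $C_1$ measures the inverse of $\Delta$ modulo constants. Let $\gamma_*$ be the least positive exceptional number of $\Sigma_1$.
\begin{enumerate}
\item If there is one neck, then $C_1\asymp1+T+t_1^{\gamma_*-b}$. The estimate is uniform exactly for $\beta\in(2-m-\gamma_*,\gamma_*)\setminus\{2-m,0\}$, a larger range than that of \cite[Theorem 12.3]{pacini}.
\item If $L$ is connected, there are at least two necks and $\beta>0$, then $C_1\asymp T+t_2^{-\beta}+t_1^{\gamma_*-\beta}$.
\item If $L$ has $v$ components, all bubbles have size $t$ and $\beta\in(2-m,0)$, then $C_j\asymp t^{2-m}$ for $1\leq j<v$ and $C_j\asymp1$ for $j\geq v$. The codimension in \cite[Theorem 12.3]{pacini} is thus optimal.
\end{enumerate}
\end{example}

\section{The weights on the remaining ends}\label{s:ends}

Theorem \ref{thm:limit} allows arbitrary weights on the unmarked ends. We now examine how much of Theorem \ref{thm:main} survives when they are only admissible.

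Replace each unmarked weight which is not in $(2-m,0)$ by one which is, and denote the resulting norms by $\|\cdot\|'$. They are weaker than the original norms. On a fixed conifold with non-exceptional weights, the Fredholm property bounds $\|u\|$ by a multiple of $\|\Delta u\|$ plus the $L^p$ norm of $u$ on a compact set. Applying this on each piece to $f$ cut off to an unmarked end, and using \eqref{eq:local}, we obtain
\begin{equation}\label{eq:aux}
\|f\|_{k,\beta}\lesssim\|Pf\|_{k-2,\beta}+\|f\|'_{0,\beta}.
\end{equation}
This proves the following.

\begin{corollary}
For every $\beta\in\R$ and all admissible unmarked weights, $C_j(\bt)\lesssim1+T/(j+1)+\kappa_j$, where the list is computed by regarding as grounded only the pieces with an unmarked AC end.
\end{corollary}

However, no two-sided formula in terms of $L$, $\hat L$, the weights and $\bt$ can hold in this generality.

\begin{prop}\label{prop:counter}
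Let $\tau\in(0,1)$ and $-\tau(m-2)<\beta<0$. There are conifolds $L$, $\hat L$ with admissible weights and neck weight $\beta$, and two families of metrics $g_t$, $g_t'$ as in Definition \ref{def:sum}, with all bubbles of size $t$, such that
\[
C_0(g_t)\gtrsim t^{2-m},\qquad C_0(g_t')\lesssim t^{2-m}\cdot t^{\beta+\tau(m-2)}|\log t|.
\]
\end{prop}

\begin{proof}
Let $L$ consist of two flat tori, each with two points removed. Endow $\R\times S^{m-1}$ with the metric $ds^2+\psi(s)^2g_{S^{m-1}}$, where $\psi>0$ is even and equals $|s|$ for $|s|\geq1$. Remove a point of $\{s=0\}$, creating an unmarked CS end, and give this end weight $1/2$. Let $\hat L$ consist of two copies of this manifold, with removed points $o_1,o_2$. Each copy joins the first torus to the second.

Let $g_t$ be flat on the necks. Fix $0\leq\varphi\in C^\infty_c(1,2)$, not identically zero. To obtain $g'_t$, replace $dr^2$ by $(1+\varphi(t^{-\tau}r)/|\log t|)^2dr^2$ on one neck of the first bubble.

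We apply Section \ref{s:main} to the norms $\|\cdot\|'$, for which no piece is grounded. For $x\in\R^2$, let $F_x$ be the function $Fy$, where $y$ takes the value $x_1$ on the necks of the first torus and $x_2$ on those of the second. On each bubble $F_x$ is the radial $\hat g_t$-harmonic function with limits $x_1,x_2$: by \eqref{eq:decay}, their difference lies in $W^p_{2,\beta_0}\cap\Ker\hat P_t=\{0\}$. Its value at $s=0$ is
\[
\frac{R_2x_1+R_1x_2}{R_1+R_2},
\]
where $R_1,R_2$ are the integrals of $\psi^{1-m}$, with respect to arclength, over the two halves of the axis.

For $g_t$ we have $R_1=R_2$ on both bubbles. So $F_{(1,-1)}$ is smooth across $o_1,o_2$ and vanishes at both. It thus belongs to the space with weight $1/2$. Its norm is $\gtrsim1$ and, by Lemma \ref{l:F}, its Laplacian is supported on the necks and has norm $\lesssim t^{m-2}$. This proves the first bound.

For $g'_t$ we have $R_1=R_2$ on the second bubble. On the first, $|R_1-R_2|\asymp\vartheta:=t^{(1-\tau)(m-2)}/|\log t|$. Hence
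\[
|x|\lesssim\vartheta^{-1}\big(|F_x(o_1)|+|F_x(o_2)|\big).
\]
Let $f\in C^\infty_c$ and $H:=\|Pf\|_{0,\beta}$. Let $x$ consist of the two means $x_Z(f)$, and put $f_1:=f-F_x$. Lemma \ref{l:flux} and Corollary \ref{cor:uniform}, applied at the weight $\beta$, give $\|f_1\|'_{2,\beta}\lesssim H$. Near $o_e$ the function $f_1$ is smooth, $\Delta f_1=\Delta f$ and $f_1(o_e)=-F_x(o_e)$. Let $B$ be a fixed small $\hat g$-ball about $o_e$. Green's representation formula gives
\[
|F_x(o_e)|\lesssim\|f_1\|_{L^p(B\setminus\frac12B,\,\hat g)}+\int_B|Pf|\,\hat\rho^{-m}\vol_{\hat g}\lesssim t^\beta H,
\]
where the integral is estimated by H\"older's inequality, using the positivity of the weight $1/2$. So $\|f\|'_{0,\beta}\lesssim H+|x|\lesssim t^\beta\vartheta^{-1}H$. The second bound follows from \eqref{eq:aux} and density.
\end{proof}

\section{Application: sharp Poincar\'e and Sobolev constants}\label{s:poincare}

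Lemma \ref{l:network} also settles the corresponding problem for
\[
d:W^p_{k,\bb}\to W^p_{k-1,\bb-1}.
\]
We now allow $1\leq p<\infty$ and $k\geq1$. Let $C^d_j(\bt)$ be the constants of Definition \ref{def:Cj} for this operator. If an unmarked weight is zero, the functions \eqref{eq:bump} with $\gamma=0$, $\sigma=1$ show that they are all infinite. The next theorem covers every other case.

Define a list as follows. If $\beta<0$, its entries are $s_1^\beta,\dots,s_I^\beta$. If $\beta\geq0$, its entries are the numbers $t_Z^{-\beta}$ for the ungrounded bubbles $Z$, except that one largest entry is replaced by $\infty$ when no piece is grounded. Let $\kappa^d_0\geq\kappa^d_1\geq\dots$ be these entries, followed by zeros. Put $T^d:=|\log t_1|$ if $\beta=0$, and $T^d:=0$ otherwise.

\begin{theorem}\label{thm:poincare}
For all $\beta\in\R$ and all non-zero unmarked weights,
\[
C^d_j(\bt)\asymp1+\frac{T^d}{j+1}+\kappa_j^d(\bt).
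\]
\end{theorem}

\begin{proof}
For upper bounds it suffices to estimate $\|f\|_{0,\beta}$ in terms of $H:=\|df\|_{W^p_{0,\bb-1}}$. Divide $L_{\bt}$ into cells $\Omega$: a compact connected core for each piece, and dyadic annuli on the necks and ends. Let $f_\Omega$ be the mean of $f$ on $\Omega$, and let $w_\Omega$ be a value of $w_{\bt}$ there. The Poincar\'e inequality on pairs of adjacent cells gives
\begin{equation}\label{eq:cells}
\sum_\Omega\|f-f_\Omega\|_{L^p_\beta(\Omega)}^p+\sum_{\Omega\sim\Omega'}w_\Omega^p|f_\Omega-f_{\Omega'}|^p\lesssim H^p.
\end{equation}

Consider the chain of cells along an unmarked end, or along a neck if $\beta\neq0$, including the adjacent cores. On it $w_\Omega$ is comparable to a non-constant geometric progression. We sum the increments of $f_\Omega$ starting from the extremity at which $w_\Omega$ is largest. By \eqref{eq:cells} and Young's inequality,
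\begin{equation}\label{eq:hardy}
\sum_\Omega w_\Omega^p|f_\Omega-f_*|^p\lesssim H^p.
\end{equation}
Here $f_*$ is the mean over the core at that extremity. If instead $w_\Omega$ is unbounded along the chain, then $f_*=0$, because $f$ has finite norm. This happens exactly on the ends which make a piece grounded.

Assume $\beta\neq0$. Let $y_Z$ be the mean of $f$ over the core of $Z$ if $Z$ is ungrounded, and $0$ otherwise. For any such vector $y$, let $Fy$ be the function which equals $y_Z$ on the core and the unmarked ends of each piece $Z$. On a neck it takes the value of the adjacent piece with the larger $t_Z^{-\beta}$, and it is interpolated in the annulus next to the other piece. Put
\[
q(y):=\sum_i\min\{1,t_i^{-\beta}\}\,|y_{Z_i}-y_{Z_i'}|,
\]
where $Z_i,Z'_i$ are the pieces joined by the $i$-th neck. Direct computation, together with \eqref{eq:cells} and \eqref{eq:hardy}, gives
\begin{gather*}
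\|Fy\|_{0,\beta}\asymp\sum_Zt_Z^{-\beta}|y_Z|,\qquad\|dFy\|_{W^p_{k-1,\bb-1}}\lesssim q(y),\\
\|f-Fy\|_{0,\beta}+q(y)\lesssim H.
\end{gather*}
Consider the network whose non-zero vertices are the ungrounded pieces, with masses $t_Z^{-\beta}$. All grounded pieces are identified with the vertex $0$, and the bonds are the necks, with conductances $\min\{1,t_i^{-\beta}\}$. As in the first case of the proof of Theorem \ref{thm:main}, Lemma \ref{l:network} shows that $C_j^d$ is comparable to $1$ plus the $(j+1)$-th largest ratio $t_Z^{-\beta}/c_Z$, or to $1$ if there are at most $j$ ratios.

If $\beta>0$, all conductances equal $1$. So $c_Z=1$, except that $c_Z=0$ for the first vertex when no piece is grounded. If $\beta<0$, the components of $L$ come first, and we order them by their first necks. A component whose first neck is $i$ has $c_Z=s_i^{-\beta}$, and every bubble has ratio $1$. The $s_i$ which do not arise in this way equal $1$. In both cases we obtain the stated list, up to entries equal to $1$.

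Now assume $\beta=0$. The cores and necks comprise $O(T^d)$ cells, on which $w_\Omega\asymp1$. If some piece is grounded, the mean over its core is $O(H)$ by \eqref{eq:hardy}. Otherwise $C_0^d=\infty$, and we impose the single condition that one core mean vanishes. In either case \eqref{eq:cells} and H\"older's inequality give, on all these cells,
\begin{equation}\label{eq:sup}
|f_\Omega|\lesssim(T^d)^{1-1/p}H.
\end{equation}
Together with \eqref{eq:cells} and \eqref{eq:hardy}, this gives $\|f\|_{0,\beta}\lesssim T^dH$, which is the upper bound for bounded $j$. For larger $j$ we require $f_\Omega=0$ on all cores and on at most $\mu$ equally spaced cells of each neck. Applying the same argument between consecutive such cells gives $\|f\|_{0,\beta}\lesssim(1+T^d/(\mu+1))H$. The lower bound is proved as in Lemma \ref{l:exceptional}, with $\gamma=0$ and $\sigma=1$.
\end{proof}

\begin{corollary}\label{cor:gns}
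Assume also that some piece is grounded. Fix $1\leq p<m$ and put $p^*:=mp/(m-p)$. The best constant in the inequality
\[
\|f\|_{W^{p^*}_{0,\bb}}\leq C\,\|df\|_{W^p_{0,\bb-1}}
\]
on $L_{\bt}$ is comparable to $1+\kappa_0^d$ if $\beta\neq0$, and to $|\log t_1|^{1-1/m}$ if $\beta=0$.
\end{corollary}

\begin{proof}
By the Sobolev--Poincar\'e inequality on the cells and the inclusion $\ell^p\subset\ell^{p^*}$, the estimates for $f-f_\Omega$ and $f_\Omega-f_*$ in \eqref{eq:cells} and \eqref{eq:hardy} also hold with exponent $p^*$. For $\beta\neq0$ the order of $\|Fy\|$ does not depend on the exponent, so the preceding proof applies. For $\beta=0$, \eqref{eq:sup} gives the upper bound $(T^d)^{1/p^*+1-1/p}=(T^d)^{1-1/m}$. This order is attained by the function \eqref{eq:bump} on the first neck, with $\gamma=0$, $\sigma=1$ and $\lambda\asymp T^d$.
\end{proof}

\end{document}
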